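\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TAP}{\mathrm{TAP}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lemma}{\bf Lemma}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}

\begin{document}

\title{A Gaussian Convexity for Signed Exponents\\ and the Parisi Formula for Negative Replicas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
W.-K. Chen proved that $\lambda^{-1}\ln \e e^{\lambda F(g)}$ is convex in $\lambda\in\R$ when $F$ is convex and $g$ is Gaussian. Under the same hypotheses, we replace $\lambda$ by an arbitrary bounded function, which may change sign. We represent the resulting functional as an explicit maximum of affine functionals and show that it is strictly convex unless $F$ is affine. The representation has three applications to the Sherrington-Kirkpatrick model and to all finite $p$-spin mixtures with convex covariance. The first is a Parisi formula for every negative moment of the partition function, at any temperature and external field. The second identifies the lower large deviations of the free energy. The third treats the ground state energy. We also show that the formula for negative moments, unlike the usual Parisi formula, fails for the pure $3$-spin model.
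\end{abstract}

\section{Main Results}

Free energies of disordered systems are often convex functions of a Gaussian vector, and this convexity constrains their lower tails. Let $g$ be a standard Gaussian vector in $\R^n$ and let $F:\R^n\to\R$ be convex, with $\e e^{\lambda F(g)}<\infty$ for all $\lambda>0$. Chen \cite[Theorem 1]{Chen} showed that
\[
\Phi(\lambda)=\frac1\lambda\ln\e e^{\lambda F(g)}
\]
is convex on $\R$. Fern\'andez-Unzueta, Melbourne and Palafox-Castillo \cite{FMP} then deduced from Ehrhard's inequality that the convexity is strict unless $F$ is affine.

In this paper we show that $\Phi$ is the restriction to a line of a strictly convex functional on $L^\infty[0,1]$, and we find its supporting affine functionals. Let $0=t_0<\dots<t_k=1$, and let $\gamma$ be the step function equal to $\lambda_j\in\R$ on $[t_{j-1},t_j)$. Set $u_\gamma(1,x)=F(x)$ and, recursively,
\begin{equation}\label{rec}
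u_\gamma(t,x)=\frac1{\lambda_j}\ln\e\exp\Bigl(\lambda_j u_\gamma\bigl(t_j,x+\sqrt{t_j-t}\,g\bigr)\Bigr),\qquad t_{j-1}\le t<t_j.
\end{equation}
When $\lambda_j=0$, this is read as a plain expectation. Define $\Phi(\gamma)=u_\gamma(0,0)$, so that $\gamma\equiv\lambda$ gives back $\Phi(\lambda)$. We say that $\gamma_k\to\gamma$ \emph{boundedly} if the sequence is uniformly bounded and converges in $L^1$.

Let $F^*(p)=\sup_x(p\cdot x-F(x))$. Let $W$ be a standard Brownian motion in $\R^n$ with natural filtration $(\F_t)$. Denote by $L^2$ the space of square integrable $\F_1$-measurable vectors $Y$ in $\R^n$, and write $Y_t=\e[Y|\F_t]$. Our main result is as follows.

\begin{theorem}\label{main}
Let $F$ be convex, with $\e e^{\lambda F(g)}<\infty$ for all $\lambda>0$. Then $\Phi$ has a unique extension to $L^\infty[0,1]$ that is continuous under bounded convergence, and the following hold.
\begin{enumerate}
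\item For every $\gamma\in L^\infty[0,1]$,
\begin{equation}\label{dual}
\Phi(\gamma)=\max_{Y\in L^2}\Bigl\{\e\bigl[Y\cdot W_1-F^*(Y)\bigr]+\frac12\int_0^1\gamma(t)\,\e\|Y_t\|^2dt\Bigr\},
\end{equation}
and the maximizer is unique.
\item $\Phi$ is convex on $L^\infty[0,1]$. It is strictly convex unless $F$ is affine.
\end{enumerate}
\end{theorem}

Restricting the second item to constants gives Chen's theorem and, under his hypothesis, the strict convexity of \cite{FMP}. The other closely related results concern $n=1$, $F=\ln\cosh$ and $\gamma$ a distribution function. In that setting strict convexity is due to Auffinger and Chen \cite{AC}, and \eqref{dual} is due to Mourrat \cite{Mourrat}, from whom we take the form of the functional. Both use $\gamma\ge0$ to write $\Phi(\gamma)$ as a maximum over controls.

For $\lambda<0$, the control representation of Bou\'e and Dupuis \cite{BD} used in \cite{Chen} is an infimum. Formula \eqref{dual} remains a maximum, so every $Y$ gives an upper bound on the negative exponential moments of $F(g)$. For example, $Y=\nabla F(W_1)$ gives the inequality $\Phi(\lambda)\ge\e F(g)+\frac\lambda2\mathrm{Var}(F(g))$ of \cite[Theorem 2]{Chen}. In the applications below, a better choice of $Y$ gives bounds that are asymptotically exact.

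\subsection{Application I: Parisi Formula for Negative Replicas}

Let $\xi(s)=\sum_{p\ge2}\beta_p^2s^p$ be a nonzero polynomial and let $h\in\R$. For $m,m'\in\R^N$, put
\[
R(m,m')=\frac{m\cdot m'}N,\qquad \phi(m)=\bigl(\beta_pN^{-(p-1)/2}m^{\otimes p}\bigr)_{2\le p\le\deg\xi},
\]
so that $\phi(m)\cdot\phi(m')=N\xi(R(m,m'))$. The mixed $p$-spin Hamiltonian is $H_N(m)=g\cdot\phi(m)$, and $\xi(s)=\beta^2s^2$ gives the Sherrington-Kirkpatrick (SK) model. With $\one=(1,\dots,1)$, define
\[
F_N(g)=\ln\sum_{\sigma\in\{-1,1\}^N}e^{H_N(\sigma)+h\one\cdot\sigma},\qquad
\Gamma_N(\lambda)=\frac1{\lambda N}\ln\e e^{\lambda F_N(g)}.
\]
By Theorem \ref{main}, $\Gamma_N$ is convex. It is also $\xi(1)/2$-Lipschitz, because $F_N^*(p)=\infty$ when $\|p\|^2>N\xi(1)$.

Talagrand \cite{TalLD} studied the problem of computing $\lim_N\Gamma_N(\lambda)$ for all real $\lambda$ and solved it for $\lambda\ge0$; see also \cite{CGKLM,CM}. For $\lambda<0$ and $h=0$, Dotsenko, Franz and M\'ezard \cite{DFM} predicted that the limit does not depend on $\lambda$. This was proved in \cite{Jag,TalLD}, and with a rate in \cite{Chen}. For $\lambda<0$ and $h\ne0$, Chen \cite[Theorem 5]{Chen} proved that the limit is differentiable. To our knowledge, its value at general temperature has not been determined.

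For $\gamma\in L^\infty[0,1]$, let $\Psi_\gamma$ solve
\begin{equation}\label{parisipde}
\partial_s\Psi_\gamma=-\frac{\xi''(s)}2\bigl(\partial_{xx}\Psi_\gamma+\gamma(s)(\partial_x\Psi_\gamma)^2\bigr),\qquad \Psi_\gamma(1,x)=\ln2\cosh x.
\end{equation}
Precisely, $\Psi_\gamma(s,x)=u(\xi'(s),x)$, where $u$ is defined by \eqref{rec} and continuity on the time interval $[0,\xi'(1)]$, with exponent $\gamma\circ(\xi')^{-1}$. Set
\[
\PP(\gamma)=\Psi_\gamma(0,h)-\frac12\int_0^1s\xi''(s)\gamma(s)ds.
\]
Let $\U_\lambda$ be the set of nondecreasing right-continuous functions from $[0,1)$ to $[\lambda,1]$. The Parisi formula \cite{Pan,Tal} states that $\Gamma_N(0)=N^{-1}\e F_N(g)$ converges to $\Gamma(0):=\min_{\U_0}\PP$.

\begin{theorem}\label{parisi}
Let $\lambda<0$ and $h\in\R$. If $\xi$ is convex on $[-1,1]$, then
\begin{equation}\label{formula}
\Gamma(\lambda):=\lim_{N\to\infty}\Gamma_N(\lambda)=\min_{\gamma\in\U_\lambda}\PP(\gamma).
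\end{equation}
For arbitrary $\xi$, we have $\liminf_N\Gamma_N(\lambda)\ge\min_{\U_\lambda}\PP$. In either case the minimizer is unique, and for some $q\in[0,1)$ it equals $\lambda$ on $[0,q)$ and is nonnegative on $[q,1)$.
\end{theorem}

The theorem covers the SK model and every finite even mixture. When $h=0$, the proof gives $q=0$, so \eqref{formula} reduces to the Dotsenko-Franz-M\'ezard prediction.

The upper bound in \eqref{formula} is Guerra's interpolation \cite{Guerra}, and the new part is the lower bound. To prove it, we run the disorder as a Brownian motion and use $Y=\phi(m)$ in \eqref{dual}, where $m$ is computed by a message passing algorithm as the disorder is revealed. The free energy available around $m$ is supplied by the generalized TAP correction of Chen, Panchenko and Subag \cite{CPS}.

\subsection{Application II: Lower Large Deviations}

Upper large deviations of Ising spin glasses are studied in \cite{CGKLM,TalLD}. For lower deviations in spherical models, see \cite{DZ,HS} and the replica computation in \cite{LFL}. Theorem \ref{parisi} gives the lower deviations for Ising spins. Their range is determined by the zero-field free energy $\PP_0$, that is, the value of $\min_{\U_0}\PP$ at $h=0$.

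\begin{proposition}\label{range}
The following hold for arbitrary $\xi$ and $h$.
\begin{enumerate}
\item $\limsup_{\lambda\to-\infty}\min_{\U_\lambda}\PP\le\PP_0$.
\item There are $c,C>0$, depending only on $\xi$, such that for all $\lambda<0$ and $|a|\le c$,
\[
\liminf_{N\to\infty}\Gamma_N(\lambda)\ge\PP_0+ha-Ca^2+\frac\lambda2\xi(a^2).
\]
\item If $\xi(s)=\beta^2s^3$ and $h\ne0$, then $\inf_{\lambda<0}\liminf_N\Gamma_N(\lambda)>\PP_0$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{ldp}
Let $\xi$ be convex on $[-1,1]$. For every $y<\Gamma(0)$,
\[
\lim_{N\to\infty}\frac1N\ln\p\bigl(F_N(g)\le Ny\bigr)=-I(y),\qquad I(y):=\sup_{\lambda<0}\lambda\Bigl(y-\min_{\U_\lambda}\PP\Bigr).
\]
Moreover, $I(y)<\infty$ if and only if $y>\PP_0$.
\end{theorem}

\begin{proof}
The upper bound follows from Markov's inequality and \eqref{formula}. If $y<\PP_0$, Proposition \ref{range}(2) with $a=0$ gives $I(y)=\infty$. If $y=\PP_0$, then $h\ne0$, and $a=\mathrm{sign}(h)|\lambda|^{-1/2}$ with $\lambda\to-\infty$ gives the same conclusion.

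Let $\PP_0<y<\Gamma(0)$. Both $\Gamma(\lambda)$ and $\lambda\Gamma(\lambda)$ are convex. They are therefore differentiable for $\lambda<0$, since a jump in their derivatives would have opposite signs. The function $\lambda(y-\Gamma(\lambda))$ vanishes at $0$ and is positive just to the left of $0$. By Proposition \ref{range}(1), it tends to $-\infty$ as $\lambda\to-\infty$. Hence $I(y)$ is finite and is attained at some $\lambda<0$, where $(\lambda\Gamma)'=y$.

Under the law with density proportional to $e^{\lambda F_N}$, Chernoff's bound now gives $F_N/N\to y$ in probability. Undoing the tilt yields
\[
\liminf_{N\to\infty}\frac1N\ln\p(|F_N/N-y|<\varepsilon)\ge-I(y)\qquad\text{for all }\varepsilon>0.
\]
Apply this at $y'<y$ and let $y'\uparrow y$. The lower bound follows because $I$ is finite and convex, hence continuous, on $(\PP_0,\Gamma(0))$.
\end{proof}

\subsection{Application III: Ground State Energy}

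Let $M_N=\max_\sigma(H_N(\sigma)+h\one\cdot\sigma)$. Its positive exponential moments were computed in \cite{CGKLM}, and we obtain the negative ones. Define $\PP_\infty$ in the same way as $\PP$, but with terminal condition $|x|$ in \eqref{parisipde}.

\begin{theorem}
Let $\xi$ be convex on $[-1,1]$. For every $\lambda<0$ and $h\in\R$,
\[
\lim_{N\to\infty}\frac1{\lambda N}\ln\e e^{\lambda M_N}=\inf\bigl\{\PP_\infty(\gamma):\gamma\ge\lambda\text{ bounded and nondecreasing}\bigr\}.
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{parisi} to $(\beta^2\xi,\beta h,\lambda/\beta)$ and divide by $\beta$. For this model, $0\le\beta^{-1}F_N-M_N\le N\beta^{-1}\ln2$. If $\gamma/\beta\in\U_{\lambda/\beta}$ and $\Psi$ is the corresponding solution, then $\beta^{-1}\Psi(s,\beta x)$ solves the equation in \eqref{parisipde} for $(\xi,\gamma)$. Its terminal condition $\beta^{-1}\ln2\cosh\beta x$ is within $\beta^{-1}\ln 2$ of $|x|$, and \eqref{rec} does not increase uniform distances. So every limit point of the left side is within $2\beta^{-1}\ln2$ of the infimum of $\PP_\infty$ over nondecreasing $\gamma$ with values in $[\lambda,\beta]$. Let $\beta\to\infty$.
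\end{proof}

\subsection{Discussion}

For $0\le\lambda<1$, formula \eqref{formula} holds for all mixtures, including odd ones \cite{CGKLM,Pan}. One might expect the same for $\lambda<0$. Items 1 and 3 of Proposition \ref{range} disprove this: for the pure $3$-spin model with $h\ne0$, the lower bound in Theorem \ref{parisi} is strict for all sufficiently negative $\lambda$. The convexity assumption on $\xi$ therefore cannot be dropped. We do not identify the limit for nonconvex $\xi$.

The integrability assumption in Theorem \ref{main} is not needed for convexity. Given any convex $F:\R^n\to\R$, apply the theorem to the Lipschitz functions $\sup_{\|p\|\le r}(p\cdot x-F^*(p))$, which increase to $F$ as $r\to\infty$. Monotone and dominated convergence in \eqref{rec} give \eqref{dual} for every step function $\gamma$, as an identity in $(-\infty,\infty]$ with a supremum over bounded $Y$.

\section{Proof of Theorem \ref{main}}\label{sec2}

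The proof is a verification argument in which the drift depends on the sign of $\gamma$. We call $u$ a \emph{solution for} $\gamma\in L^\infty[0,1]$ if it has the following properties. It is continuous on $[0,1]\times\R^n$ and convex in $x$, with $u(1,\cdot)=F$. On $[0,1)\times\R^n$, all its spatial derivatives are continuous, it satisfies
\begin{equation}\label{growth}
|u(t,x)|\le C(1+\|x\|^2),\qquad\|\nabla u(t,x)\|\le C(1+\|x\|),
\end{equation}
and it solves, in time-integrated form,
\begin{equation}\label{pde}
\partial_tu=-\frac12\bigl(\Delta u+\gamma(t)\|\nabla u\|^2\bigr).
\end{equation}
Then $u$ and its spatial derivatives are locally Lipschitz in $t<1$, and It\^o's formula applies to them.

\begin{lemma}\label{exist}
Every $\gamma$ with $|\gamma|\le K$ has a solution $u$ such that $u_{-K}\le u\le u_K$. The constant in \eqref{growth} and the local bounds on the spatial derivatives depend only on $F$ and $K$. For a step function, we may take $u=u_\gamma$.
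\end{lemma}

\begin{proof}
We may assume $K>0$. From $F(x)\ge p\cdot x-F^*(p)$ we get $\Phi(2K)\ge K\|p\|^2-F^*(p)$. Therefore $F(x)\le\Phi(2K)+\|x\|^2/(4K)$. Since $F$ also has an affine minorant, $u_{\pm K}$ are continuous on $[0,1]\times\R^n$ and grow at most quadratically.

Let $\gamma$ be a step function. Jensen's inequality gives $u_{-K}\le u_\gamma\le u_K$. Each step of \eqref{rec} preserves convexity, by H\"older's inequality if $\lambda_j>0$, by linearity if $\lambda_j=0$, and by Pr\'ekopa's theorem if $\lambda_j<0$. Convexity and quadratic growth imply the gradient bound in \eqref{growth}. Equation \eqref{pde} is the Cole-Hopf transformation.

Next we use the interior estimate for the heat equation. If $u$ is locally bounded and $\partial_tu+\frac12\Delta u$ is locally bounded in $L^\infty_tC^a_x$, then $u$ is locally bounded in $L^\infty_tC^b_x$ for every $b<a+2$. Starting from $a=0$ and iterating in \eqref{pde}, we bound all spatial derivatives locally on $[0,1)\times\R^n$ in terms of $F$ and $K$. Their time derivatives are then bounded by \eqref{pde}. For general $\gamma$, approximate boundedly by step functions and apply the Arzel\`a-Ascoli theorem. The limit is continuous at $t=1$ because it lies between $u_{-K}$ and $u_K$.
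\end{proof}

Write $\gamma=\gamma^+-\gamma^-$ and $\e_t=\e[\,\cdot\,|\F_t]$. Note that $F^*\ge-F(0)$.

\begin{lemma}\label{verify}
Let $u$ be a solution for $\gamma$, and let $Y\in L^2$ satisfy $\e F^*(Y)<\infty$. Given $t_0<1$ and $x\in\R^n$, let
\[
dX_t=\bigl(\gamma^+(t)Y_t-\gamma^-(t)\nabla u(t,X_t)\bigr)dt+dW_t,\qquad X_{t_0}=x.
\]
Then, almost surely,
\begin{align}
&u(t_0,x)-x\cdot Y_{t_0}-\e_{t_0}\Bigl[Y\cdot(W_1-W_{t_0})-F^*(Y)+\frac12\int_{t_0}^1\gamma\|Y_t\|^2dt\Bigr]\notag\\
&\quad=\e_{t_0}\Bigl[F(X_1)+F^*(Y)-X_1\cdot Y+\frac12\int_{t_0}^1|\gamma|\,\|Y_t-\nabla u(t,X_t)\|^2dt\Bigr]\ge0.\label{deficit}
\end{align}
\end{lemma}

\begin{proof}
The drift is locally Lipschitz in space for $t<1$ and has linear growth. Hence $X$ exists, is unique, extends continuously to $t=1$, and satisfies $\e\sup_t\|X_t\|^2<\infty$. Let $b_t$ be the drift and put $p_t=\nabla u(t,X_t)$. It\^o's formula and \eqref{pde} give
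\[
u(t_0,x)=\e_{t_0}\Bigl[F(X_1)+\int_{t_0}^1\Bigl(\frac\gamma2\|p_t\|^2-p_t\cdot b_t\Bigr)dt\Bigr].
\]
Since $b$ is adapted,
\[
x\cdot Y_{t_0}+\e_{t_0}[Y\cdot(W_1-W_{t_0})]=\e_{t_0}\Bigl[X_1\cdot Y-\int_{t_0}^1Y_t\cdot b_t\,dt\Bigr].
\]
Subtract these identities and use
\[
(Y_t-p_t)\cdot b_t+\frac\gamma2\bigl(\|p_t\|^2-\|Y_t\|^2\bigr)=\frac{|\gamma|}2\|Y_t-p_t\|^2.
\]
This holds both when $\gamma\ge0$ and $b_t=\gamma Y_t$, and when $\gamma<0$ and $b_t=\gamma p_t$. The sign in \eqref{deficit} follows from the definition of $F^*$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $u$ be a solution for $\gamma$, and let
\begin{equation}\label{sde}
dX_t=\gamma(t)\nabla u(t,X_t)dt+dW_t,\qquad X_{t_0}=x.
\end{equation}
The drift has linear growth, so by Girsanov's theorem the law of $X_t$ is equivalent to Lebesgue measure for $t>t_0$. Put $p_t=\nabla u(t,X_t)$ and $D_t=\nabla^2u(t,X_t)$. Differentiating \eqref{pde} and applying It\^o's formula, we find for $t<1$
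\begin{equation}\label{ito}
dp_t=D_t\,dW_t,\qquad dD_t=-\gamma(t)D_t^2\,dt+d(\text{local martingale}).
\end{equation}
By \eqref{growth}, $p$ is an $L^2$-bounded martingale. Let $Y$ be its limit. Letting $t\to1$ in $u(t,z)\ge u(t,X_t)+p_t\cdot(z-X_t)$ gives $Y\in\partial F(X_1)$. For this $Y$, the process in Lemma \ref{verify} is \eqref{sde}, and the right side of \eqref{deficit} vanishes. Consequently,
\begin{equation}\label{dualx}
u(t_0,x)=\max_{Y\in L^2}\e\Bigl[Y\cdot(x+W_1-W_{t_0})-F^*(Y)+\frac12\int_{t_0}^1\gamma\|Y_t\|^2dt\Bigr].
\end{equation}
In particular the solution is unique, and we denote it by $u_\gamma$. If $\gamma_k\to\gamma$ boundedly, uniqueness and the bounds of Lemma \ref{exist} imply $u_{\gamma_k}\to u_\gamma$, locally uniformly on $[0,1)\times\R^n$ together with all spatial derivatives. This gives the extension of $\Phi$ and proves \eqref{dual}.

From now on take $(t_0,x)=(0,0)$. For any maximizer $Y$, both terms on the right side of \eqref{deficit} vanish. Vanishing of the integral shows that the process in Lemma \ref{verify} solves \eqref{sde}. Vanishing of the other term gives $Y\in\partial F(X_1)$. Since $F$ is differentiable almost everywhere, $Y=\nabla F(X_1)$. Thus the maximizer is unique.

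Convexity of $\Phi$ is immediate from \eqref{dual}. Suppose that $F$ is not affine, so that $F^*$ is finite at two distinct points. Taking these as constant values of $Y$ in \eqref{dualx} shows that $u_\gamma(t,\cdot)$ has affine minorants with two different slopes. It is therefore not affine, and
\begin{equation}\label{nonzero}
\p(D_t\ne0)>0\qquad\text{for all }0<t<1.
\end{equation}
Assume that $\Phi$ is affine on the segment from $\gamma_0$ to $\gamma_1$. The maximizer at the midpoint is then a maximizer at both endpoints. By uniqueness, $\gamma_0$ and $\gamma_1$ produce the same martingale $p$. By the first equation in \eqref{ito}, they produce the same continuous process $D$. Comparing finite variation parts in the second equation gives $(\gamma_0(t)-\gamma_1(t))D_t^2=0$ almost everywhere. Since $D_t$ is symmetric, \eqref{nonzero} forces $\gamma_0=\gamma_1$.
\end{proof}

\section{Proofs of Theorem \ref{parisi} and Proposition \ref{range}}

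Section \ref{sec2} applies on any finite time interval, and hence to $\Psi_\gamma$ after the time change $r=\xi'(s)$. Let $B$ be a standard Brownian motion in $\R$, and define
\[
X_s=h+\int_0^s\xi''(t)\gamma(t)\alpha_t\,dt+B_{\xi'(s)},\qquad\alpha_s=\partial_x\Psi_\gamma(s,X_s),\qquad\rho(s)=\e\alpha_s^2.
\]
Then $\alpha$ is a continuous martingale with $\alpha_1=\tanh X_1$. If $S$ is the Legendre transform of $\ln2\cosh$, then \eqref{dualx} gives
\begin{equation}\label{value}
\PP(\gamma)=\e\bigl[\alpha_1(h+B_{\xi'(1)})-S(\alpha_1)\bigr]+\frac12\int_0^1\xi''(s)\gamma(s)(\rho(s)-s)ds.
\end{equation}
For $\gamma\le1$, we also have
\begin{equation}\label{second}
0\le\partial_{xx}\Psi_\gamma\le1-(\partial_x\Psi_\gamma)^2.
\end{equation}
Indeed, suppose that one step of \eqref{rec} with $\lambda_j\le1$ takes $w$ to $v$, and let $\langle\cdot\rangle$ be the tilted Gaussian average. Then $v'=\langle w'\rangle$ and $v''=\langle w''\rangle+\lambda_j(\langle w'^2\rangle-\langle w'\rangle^2)$, so $v''+v'^2\le\langle w''+w'^2\rangle$. This proves \eqref{second} for step functions, and the general case follows by approximation.

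We need four lemmas. The first is Guerra's bound \cite{Guerra}. We include its proof to make clear that negative exponents are allowed.

\begin{lemma}\label{guerra}
If $\xi$ is convex on $[-1,1]$ and $\lambda<0$, then $\Gamma_N(\lambda)\le\PP(\gamma)$ for all $N$ and all $\gamma\in\U_\lambda$.
\end{lemma}

\begin{proof}
By continuity, we may assume that $\gamma=\lambda_j$ on $[s_{j-1},s_j)$, where $0=s_0<\dots<s_k=1$ and $\lambda=\lambda_1\le\dots\le\lambda_k\le\lambda_{k+1}:=1$. With independent standard Gaussian vectors $z_j\in\R^N$, set
\[
V_j(\sigma)=1_{\{j=1\}}\sqrt t\,H_N(\sigma)+\sqrt{(1-t)(\xi'(s_j)-\xi'(s_{j-1}))}\;z_j\cdot\sigma.
\]
For $y=(y_\sigma)$, let $U_k(y)=\ln\sum_\sigma e^{y_\sigma+h\one\cdot\sigma}$ and $U_{j-1}(y)=\lambda_j^{-1}\ln\e e^{\lambda_jU_j(y+V_j)}$. Then $\varphi(t)=U_0(0)/N$ satisfies $\varphi(0)=\Psi_\gamma(0,h)$ and $\varphi(1)=\Gamma_N(\lambda)$.

Evaluate $U_j$ and its derivatives at $V_1+\dots+V_j$. Let $\tilde\e$ be the expectation with density $\prod_je^{\lambda_j(U_j-U_{j-1})}$. The vectors $\pi_j=\nabla U_j$ are probability measures on $\{-1,1\}^N$. Differentiating the recursion twice gives
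\[
\tilde\e\nabla^2U_{j-1}=\tilde\e\bigl[\nabla^2U_j+\lambda_j(\pi_j^{\otimes2}-\pi_{j-1}^{\otimes2})\bigr].
\]
Since $\nabla^2U_k=\mathrm{diag}(\pi_k)-\pi_k^{\otimes2}$, it follows that
\[
E_j:=\tilde\e\bigl[\nabla^2U_j+\lambda_j\pi_j^{\otimes2}\bigr]=\tilde\e\Bigl[\mathrm{diag}(\pi_k)-\sum_{l=j}^k(\lambda_{l+1}-\lambda_l)\pi_l^{\otimes2}\Bigr].
\]
Let $C_j$ be the covariance matrix of $V_j$. Gaussian integration by parts gives $\varphi'=(2N)^{-1}\sum_j\mathrm{tr}(E_j\,\partial_tC_j)$. Moreover, $\sum_{j\le l}\partial_tC_j(\sigma,\sigma')=N(\xi(R)-R\xi'(s_l))$, where $R=R(\sigma,\sigma')$. Put $\theta(s)=s\xi'(s)-\xi(s)$. Convexity gives $\xi(R)-R\xi'(s_l)\ge-\theta(s_l)$, so
\[
\varphi'(t)\le-\frac{\theta(1)}2+\frac12\sum_{l=1}^k(\lambda_{l+1}-\lambda_l)\theta(s_l)=-\frac12\int_0^1s\xi''(s)\gamma(s)ds.\qedhere
\]
\end{proof}

The remaining lemmas hold for arbitrary $\xi$. We will use that $\xi'$ is convex and strictly increasing on $[0,1]$. The next lemma describes the minimizer. The function $\tau$ in its last item will be the schedule on which the disorder is revealed.

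\begin{lemma}\label{minimizer}
For $\lambda<0$, $\PP$ has a unique minimizer $\gamma$ on $\U_\lambda$. Let $q=\sup\{s:\gamma(s)<0\}$, with $\sup\emptyset=0$. Put $r_*=\xi'(q)$ and define $\varrho$ by $\varrho(\xi'(s))=\rho(s)$.
\begin{enumerate}
\item For every $\tilde\gamma\in\U_\lambda$, $\int_0^1\xi''(s)(\tilde\gamma(s)-\gamma(s))(\rho(s)-s)ds\ge0$.
\item We have $q<1$, $\rho(q)=q$, and $\gamma=\lambda$ on $[0,q)$.
\item If $q>0$, then $\varrho$ is positive, increasing and convex on $[0,r_*]$, and $\tau(r)=r/\xi'(\varrho(r))$ is an increasing homeomorphism from $[0,r_*]$ onto $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\U_\lambda$ is convex and is compact in $L^1$, so existence and uniqueness follow from Theorem \ref{main}. Let $\rho_\varepsilon$ correspond to $\gamma_\varepsilon=\gamma+\varepsilon(\tilde\gamma-\gamma)$. Using the maximizer for $\gamma_\varepsilon$ as a competitor for $\gamma$ in \eqref{dualx}, we get
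\[
0\le\PP(\gamma_\varepsilon)-\PP(\gamma)\le\frac\varepsilon2\int_0^1\xi''(s)(\tilde\gamma(s)-\gamma(s))(\rho_\varepsilon(s)-s)ds.
\]
As $\varepsilon\downarrow0$, the convergence of $\partial_x\Psi_{\gamma_\varepsilon}$, together with \eqref{second} and Gronwall's inequality, gives $\rho_\varepsilon\to\rho$ on $[0,1)$. This proves item 1.

Write $\gamma(s)=\lambda+(1-\lambda)\nu([0,s])$ for a probability measure $\nu$ on $[0,1]$. By item 1 and Fubini's theorem, every point in the support of $\nu$ minimizes
\[
\kappa(s)=\int_s^1\xi''(t)(\rho(t)-t)dt.
\]
The point $q$ is the $|\lambda|/(1-\lambda)$-quantile of $\nu$, so it lies in the support. Since $\rho(1)<1$, the point $1$ does not minimize $\kappa$. Every minimizer $s$ of $\kappa$ satisfies $\rho(s)=s$. For $s>0$ this is $\kappa'(s)=0$, and for $s=0$ it holds because $\rho(0)>0$ would make $\kappa$ strictly decreasing near $0$. Hence $q<1$ and $\rho(q)=q$.

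Suppose that $q>0$, and work in the time variable $r$. By \eqref{second}, the process $D$ in \eqref{ito} takes values in $[0,1]$, so its local martingale part is a bounded martingale. We have $\varrho'(r)=\e D_r^2$. Since the exponent is negative before $r_*$, It\^o's formula and \eqref{nonzero} give
\[
\e D_{r'}^2-\e D_r^2\ge2\int_r^{r'}\bigl|\gamma\bigl((\xi')^{-1}(t)\bigr)\bigr|\,\e D_t^3\,dt>0,\qquad 0\le r<r'\le r_*.
\]
Thus $\varrho$ and $\chi(r):=\xi'(\varrho(r))-r$ are strictly convex on $[0,r_*]$. Also $\chi(r_*)=0$, and $\chi(\xi'(s))$ has the sign of $\rho(s)-s$.

If $\chi(\xi'(s))<0$ for some $s<q$, convexity would give $\chi<0$ on $[\xi'(s),r_*)$. Then $\kappa(s)<\kappa(q)$, which is impossible. So $\chi\ge0$. By strict convexity, $\chi$ is positive and strictly decreasing on $[0,r_*)$. It follows that $\nu([0,q))=0$, that $\varrho(0)>0$, and that $1/\tau(r)=1+\chi(r)/r$ decreases strictly from $\infty$ to $1$.
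\end{proof}

If $h=0$, then $\rho(0)=0$ by symmetry, and item 3 forces $q=0$.

We now recall the generalized TAP correction. For $\zeta\in\U_0$ and $|a|\le1$, let $\Lambda_\zeta(s,a)=\inf_x(\Psi_\zeta(s,x)-ax)$. For a probability measure $\mu$ on $[-1,1]$ with second moment $s$, let
\[
\TAP(\mu)=\inf_{\zeta\in\U_0}\Bigl\{\int\Lambda_\zeta(s,a)\mu(da)-\frac12\int_s^1t\xi''(t)\zeta(t)dt\Bigr\}.
\]
By \eqref{second}, $0\le-\partial_s\Psi_\zeta\le\xi''(1)/2$. So the functions $\Lambda_\zeta$ are uniformly bounded and uniformly Lipschitz in $s$. Being concave in $a$, they are also uniformly Lipschitz on compact subsets of $(-1,1)$. Hence $\TAP$ is bounded, and it is weakly continuous at every $\mu$ with $\mu(\{\pm1\})=0$.

For $m\in[-1,1]^N$, let $\mu_m=N^{-1}\sum_i\delta_{m_i}$. Let $\mathcal B(m)$ be the set of $\ell$-tuples of spin configurations with
\[
|R(\sigma^i,m)-R(m,m)|<\varepsilon\ \text{ for all }i,\qquad|R(\sigma^i,\sigma^j)-R(m,m)|<\delta\ \text{ for all }i\ne j.
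\]
Theorem 1 of \cite{CPS} states the following. Let $c,t>0$. If $\varepsilon,\delta>0$ are small enough and $\ell$ is large enough, then for large $N$, with probability at least $1-e^{-cN}$,
\begin{equation}\label{cps}
\Bigl|\frac1{\ell N}\ln\sum_{\mathcal B(m)}e^{\sum_{i\le\ell}(H_N(\sigma^i)-H_N(m))}-\TAP(\mu_m)\Bigr|<t\quad\text{for all }m\in[-1,1]^N.
\end{equation}
Define the convex Lipschitz function
\[
G_N(x)=\sup_{m\in[-1,1]^N}\bigl\{x\cdot\phi(m)+h\one\cdot m+N\,\TAP(\mu_m)\bigr\},
\]
and let $W$ now be a standard Brownian motion in the space of the disorder.

\begin{lemma}\label{tap}
For $\lambda<0$, we have $\Gamma_N(\lambda)\ge(\lambda N)^{-1}\ln\e e^{\lambda G_N(g)}-o(1)$. Consequently, for any $\F_1$-measurable $m\in[-1,1]^N$,
\begin{equation}\label{lower}
\Gamma_N(\lambda)\ge\e\Bigl[\frac{W_1\cdot\phi(m)+h\one\cdot m}N+\TAP(\mu_m)\Bigr]+\frac\lambda{2N}\int_0^1\e\|\e_t\phi(m)\|^2dt-o(1).
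\end{equation}
\end{lemma}

\begin{proof}
On $\mathcal B(m)$ we have $\|\ell^{-1}\sum_i\sigma^i-m\|^2\le N(\ell^{-1}+\delta+2\varepsilon)$, which controls the external field. Expand $e^{\ell F_N}$ as a sum over $\ell$-tuples and restrict the sum to $\mathcal B(m)$. For suitable $\varepsilon,\delta,\ell$, this shows that \eqref{cps} implies $F_N\ge G_N-2tN$. Hence
\[
\e e^{\lambda F_N}\le e^{2|\lambda|tN}\e e^{\lambda G_N}+e^{-cN/2}(\e e^{2\lambda F_N})^{1/2}.
\]
Keeping a single configuration gives $\e e^{2\lambda F_N}\le e^{CN}$, and Jensen's inequality gives $\e e^{\lambda F_N}\ge e^{-CN}$, where $C=C(\xi,h,\lambda)$. For large $c$, the last term in the display is therefore at most half of the left side. Since $t$ is arbitrary, the first assertion follows. For the second, apply \eqref{dual} to $G_N$ with $Y=\phi(m)$, and note that $G_N^*(\phi(m))\le-h\one\cdot m-N\,\TAP(\mu_m)$.
\end{proof}

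The last lemma is state evolution for several correlated Hamiltonians. For a single Hamiltonian, see \cite{EMS}. The proof uses the conditioning method of Bolthausen \cite{Bolt}.

\begin{lemma}\label{amp}
Let $H^j(x)=g^j\cdot\phi(x)$ for $1\le j\le k$, where the $g^j$ are jointly centered Gaussian with $\e\,g^j\otimes g^l=T_{jl}\,\mathrm{Id}$ for a fixed matrix $T$. Let $f_j:\R^{j-1}\to[-1,1]$ be Lipschitz, with $f_1$ constant. Suppose that a nondegenerate centered Gaussian vector $Z\in\R^k$ satisfies
\[
\e Z_jZ_l=T_{jl}\,\xi'(\e f_jf_l),
\]
where $f_j$ inside an expectation is evaluated at $(Z_1,\dots,Z_{j-1})$. Applying $f_j$ coordinatewise, define vectors in $\R^N$ by
\[
m^j=f_j(z^1,\dots,z^{j-1}),\qquad z^j=\nabla H^j(m^j)-\sum_{l<j}b_{jl}m^l,\qquad b_{jl}=T_{jl}\,\xi''(\e f_jf_l)\,\e\partial_lf_j.
\]
Then the empirical law of $(z^1_i,\dots,z_i^k)_{i\le N}$ converges weakly in probability to the law of $Z$, and $H^j(m^j)/N\to\e Z_jf_j$ in $L^1$.
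\end{lemma}

\begin{proof}
We construct vectors $\tilde m^j,\tilde z^j$ whose law is explicit, and then show that they almost solve the recursion. Given $\tilde z^1,\dots,\tilde z^{j-1}$, put $\tilde m^j=f_j(\tilde z^1,\dots,\tilde z^{j-1})$. Let $P_j$ be the orthogonal projection onto the span of $\tilde m^1,\dots,\tilde m^j$, and let $P_j^\perp=\mathrm{Id}-P_j$. Let $L$ be the lower triangular Cholesky factor of $\hat C=(T_{il}\xi'(R(\tilde m^i,\tilde m^l)))_{i,l\le j}$. With a fresh standard Gaussian vector $\omega^j\in\R^N$, set
\[
y^j=P_j^\perp\sum_{l\le j}(L^{-1})_{jl}\nabla H^l(\tilde m^l)+P_j\omega^j,\qquad\tilde z^j=\sum_{l\le j}L_{jl}y^l.
\]
If $\hat C$ is singular, set $y^j=\omega^j$ and $\tilde z^j=0$ from that step on.

For deterministic $x,x',w,w'$, we have
\[
\e\bigl[(w\cdot\nabla H^j(x))(w'\cdot\nabla H^l(x'))\bigr]=T_{jl}\Bigl(\xi'(R(x,x'))\,w\cdot w'+\xi''(R(x,x'))\frac{(w\cdot x')(w'\cdot x)}N\Bigr).
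\]
Express all the $g^j$ and $\omega^j$ as linear functions of one standard Gaussian vector $\mathbf g$. Then $y^j=O_j\mathbf g$, where the matrix $O_j$ depends only on $y^1,\dots,y^{j-1}$. The projections remove the second term of the covariance above, so $O_jO_l^T=\delta_{jl}\mathrm{Id}$. By induction, the $y^j$ are independent standard Gaussian vectors. Moreover, given $y^1,\dots,y^{j-1}$, the vector $\mathbf g$ is Gaussian with mean $\sum_{l<j}O_l^Ty^l$ and covariance $\mathrm{Id}-\sum_{l<j}O_l^TO_l$. The law of large numbers and a second induction show that $\hat C$ converges to the covariance of $Z$, and that the empirical law of the $\tilde z^j$ converges to the law of $Z$, with second moments. In particular, $\hat C$ is nonsingular with probability tending to one.

The conditional mean of $H^j(x)$ given $y^1,\dots,y^{j-1}$ is
\[
\bar H(x)=\sum_{l<j}T_{jl}\,\xi'(R(\tilde m^l,x))\,x\cdot w^l,\qquad w^l=\sum_{l\le i<j}(L^{-1})_{il}P_i^\perp y^i.
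\]
Since $\|P_iy^i\|=O_\p(1)$, the law of large numbers and Gaussian integration by parts give $R(\tilde m^j,w^l)\to\e\partial_lf_j$. The conditional variance of $H^j(\tilde m^j)$ is $O(N)$. Hence, in probability,
\[
\frac{H^j(\tilde m^j)}N\to\sum_{l<j}\e[Z_jZ_l]\,\e\partial_lf_j=\e Z_jf_j.
\]
Next, $\sum_{l<j}\hat C_{jl}w^l=\sum_{i<j}L_{ji}P_i^\perp y^i$. Differentiating $\bar H$ therefore gives
\[
\nabla\bar H(\tilde m^j)=\tilde z^j-L_{jj}y^j+\sum_{l<j}b_{jl}\tilde m^l+o_\p(\sqrt N).
\]
The conditional covariance of $\nabla H^j(\tilde m^j)$ has bounded operator norm, and $P_j$ has rank at most $j$. So $P_j\nabla H^j(\tilde m^j)=P_j\nabla\bar H(\tilde m^j)+O_\p(1)$. On the other hand, $P_j^\perp\nabla H^j(\tilde m^j)=P_j^\perp\tilde z^j$ by construction. Adding the two components,
\[
\tilde z^j=\nabla H^j(\tilde m^j)-\sum_{l<j}b_{jl}\tilde m^l+o_\p(\sqrt N).
\]

Finally, a standard Gaussian tensor of fixed order has injective norm $O(\sqrt N)$ in $L^2$, by the usual net argument. Thus the suprema of $|H^j|/N$, $\|\nabla H^j\|/\sqrt N$ and $\|\nabla^2H^j\|_{\rm op}$ over $[-1,1]^N$ are bounded in $L^2$. By induction, $\|m^j-\tilde m^j\|+\|z^j-\tilde z^j\|=o_\p(\sqrt N)$, and both conclusions follow.
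\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{parisi}]
Let $\gamma,q,r_*,\varrho,\tau$ be as in Lemma \ref{minimizer}. By that lemma and Lemma \ref{guerra}, it remains to show that $\liminf_N\Gamma_N(\lambda)\ge\PP(\gamma)$. Let $\mu$ be the law of $\alpha_q$. We first prove
\begin{equation}\label{goal}
\liminf_{N\to\infty}\Gamma_N(\lambda)\ge\e[\alpha_q(h+B_{r_*})]+\TAP(\mu)+\frac\lambda2\int_0^q\xi''(s)(\rho(s)-s)ds.
\end{equation}
If $q=0$, then $\alpha_q=0$, and \eqref{goal} is \eqref{lower} with $m=0$. Assume that $q>0$. We build $m$ from martingale increments, as in the algorithms of \cite{EMS,Mont}, but here each step uses the disorder at a later time.

\medskip\noindent\emph{Step 1: discretization.} For $0\le j\le k$, let $r_j=jr_*/k$ and $t_j=\tau(r_j)$. Thus $0=t_0<\dots<t_k=1$. Define
\[
\eta_j=\frac{B_{r_j}-B_{r_{j-1}}}{\sqrt{r_j-r_{j-1}}},\qquad A_j=\e[\alpha_q|\eta_1,\dots,\eta_j],\qquad q_j=\e A_j^2.
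\]
By \eqref{second} and Gronwall's inequality, $\alpha_q$ is a Lipschitz function of $(B_r)_{r\le r_*}$ in the uniform norm. It follows that $A_j$ is a Lipschitz function of $\eta_1,\dots,\eta_j$, and that $A_{k-1}\to\alpha_q$ in $L^2$ as $k\to\infty$. Also, $|A_j|<1$ and $|\alpha_q|<1$ almost surely. Set
\[
v_0=0,\qquad v_j=t_j\xi'(q_{j-1}),\qquad Z_j=\sum_{l\le j}\sqrt{v_l-v_{l-1}}\,\eta_l.
\]
The sequence $(v_j)$ is strictly increasing, because $(q_j)$ is nondecreasing and $q_0=\varrho(0)>0$.

We claim that $Z_k\to B_{r_*}$ in $L^2$. The increment $A_j-A_{j-1}$ is the conditional expectation, given $\eta_1,\dots,\eta_k$, of the corresponding increment of $\alpha$. So $q_j-q_{j-1}\le\varrho(r_j)-\varrho(r_{j-1})$. Together with the convexity of $\varrho$, this shows that both terms in
\[
\varrho(r_j)-q_{j-1}=\bigl(\varrho(r_j)-\varrho(r_{j-1})\bigr)+\bigl(\varrho(r_{j-1})-q_{j-1}\bigr)
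\]
are nonnegative and nondecreasing in $j$. Since $\xi'$ is convex and increasing, the same is true of $r_j-v_j=t_j(\xi'(\varrho(r_j))-\xi'(q_{j-1}))$. Using $(\sqrt a-\sqrt b)^2\le|a-b|$, we obtain
\[
\e(Z_k-B_{r_*})^2\le\sum_{j\le k}\bigl|(r_j-v_j)-(r_{j-1}-v_{j-1})\bigr|=\xi'(q)-\xi'(q_{k-1})\to0.
\]

\medskip\noindent\emph{Step 2: the choice of $m$.} Let $H^j(x)=W_{t_j}\cdot\phi(x)$, and let $f_j$ express $A_{j-1}$ as a function of $Z_1,\dots,Z_{j-1}$. The hypothesis of Lemma \ref{amp} holds, since for $l\le j$,
\[
\e Z_jZ_l=v_l=t_l\,\xi'(\e A_{j-1}A_{l-1}).
\]
Take $m=m^k$ in \eqref{lower}. As $N\to\infty$, the first expectation there converges to
\[
\e[A_{k-1}(h+Z_k)]+\TAP(\mathrm{Law}(A_{k-1})).
\]
By Step 1, this tends to $\e[\alpha_q(h+B_{r_*})]+\TAP(\mu)$ as $k\to\infty$.

\medskip\noindent\emph{Step 3: the quadratic term.} Fix $1\le i<k$. Let $W'$ agree with $W$ up to time $t_i$ and continue independently. Let $m'$ be the output of the same algorithm run on $W'$. Then
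\begin{equation}\label{tworuns}
N^{-1}\e\|\e_{t_i}\phi(m)\|^2=\e\,\xi(R(m,m')).
\end{equation}
We construct the Gaussian vector that describes both runs. Take independent Gaussian pairs $(\eta_j,\eta_j')$ with standard marginals and correlations $c_j$. Define $A_j'$ and $Z_j'$ from $\eta'$ as above, and put $\bar q_j=\e A_jA_j'$. Choose $c_j=1$ for $j\le i$ and, recursively,
\begin{equation}\label{cj}
c_j(v_j-v_{j-1})=t_i\bigl(\xi'(\bar q_{j-1})-\xi'(\bar q_{j-2})\bigr),\qquad j>i.
\end{equation}

To check that these are valid correlations, suppose that $c_1,\dots,c_{j-1}\in[0,1]$. Every term in the Hermite expansion of $A_l-A_{l-1}$ has positive degree in $\eta_l$. Therefore
\begin{equation}\label{hermite}
0\le\bar q_l-\bar q_{l-1}\le c_l(q_l-q_{l-1}),\qquad 1\le l<j.
\end{equation}
Since $\bar q_0=q_0$, we have $0\le\bar q_l\le q_l$. The convexity of $\xi'$ then gives
\[
0\le\xi'(\bar q_{j-1})-\xi'(\bar q_{j-2})\le c_{j-1}\bigl(\xi'(q_{j-1})-\xi'(q_{j-2})\bigr)\le c_{j-1}\frac{v_j-v_{j-1}}{t_j}.
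\]
By induction,
\begin{equation}\label{decay}
0\le c_j\le\prod_{l=i+1}^j\frac{t_i}{t_l}<1,\qquad j>i.
\end{equation}
In particular, $(Z_1,\dots,Z_k,Z'_{i+1},\dots,Z'_k)$ is nondegenerate. Summing \eqref{cj} gives
\[
\e Z_jZ_l'=\min(t_i,t_j,t_l)\,\xi'(\e A_{j-1}A'_{l-1}).
\]
So Lemma \ref{amp} applies to the two runs together, with their first $i$ steps listed once. Each nonlinearity depends only on the variables of its own run, so the joint recursion reproduces $m$ and $m'$. Thus \eqref{tworuns} converges to $\xi(\bar q_{k-1})$.

Now fix $0<r<r'<r_*$ and take $i=\lceil kr/r_*\rceil$. Since $\tau$ is continuous and strictly increasing, \eqref{decay} shows that $\max\{c_j:r_j>r'\}\to0$ as $k\to\infty$. By \eqref{hermite} and $q_j\le\varrho(r_j)$, we get $\limsup_k\bar q_{k-1}\le\varrho(r')$. The function $t\mapsto\e\|\e_t\phi(m)\|^2$ is nondecreasing, and $\tau(r)\le t_i$. Letting $r'\downarrow r$, we conclude that
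\[
\limsup_{k\to\infty}\limsup_{N\to\infty}N^{-1}\e\|\e_{\tau(r)}\phi(m)\|^2\le\xi(\varrho(r)).
\]
The quantity under the limits is at most $\xi(1)$, so Fatou's lemma allows us to integrate this bound. Using $\tau(r)\xi'(\varrho(r))=r$ and integrating by parts twice,
\[
\int_0^{r_*}\xi(\varrho)\,d\tau=\xi(q)-\int_0^{r_*}r\,d\varrho=\xi(q)-q\xi'(q)+\int_0^{r_*}\varrho\,dr=\int_0^q\xi''(s)(\rho(s)-s)ds.
\]
Together with Step 2 and \eqref{lower}, this proves \eqref{goal}.

\medskip\noindent\emph{Step 4: the TAP correction.} Here $q\ge0$ is arbitrary. Let $\zeta\in\U_0$, and apply Lemma \ref{verify} to $\Psi_\zeta$ at time $q$ with $Y=\alpha_1$. Taking the infimum over rational $x$ and then the expectation, we obtain
\[
\e\Lambda_\zeta(q,\alpha_q)\ge\e\bigl[\alpha_1(B_{\xi'(1)}-B_{r_*})-S(\alpha_1)\bigr]+\frac12\int_q^1\xi''(s)\zeta(s)\rho(s)ds.
\]
The measure $\mu$ has second moment $q$. By Lemma \ref{minimizer}(1) with $\tilde\gamma=\lambda1_{[0,q)}+\zeta1_{[q,1)}$, it follows that
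\[
\TAP(\mu)\ge\e\bigl[\alpha_1(B_{\xi'(1)}-B_{r_*})-S(\alpha_1)\bigr]+\frac12\int_q^1\xi''(s)\gamma(s)(\rho(s)-s)ds.
\]
Insert this into \eqref{goal} and use $\e[\alpha_q(h+B_{r_*})]=\e[\alpha_1(h+B_{r_*})]$. By \eqref{value}, the resulting lower bound is $\PP(\gamma)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{range}]
Let $\zeta\in\U_0$ attain $\PP_0$, and let $\gamma=\lambda1_{[0,s)}+\zeta1_{[s,1)}$ with $0<s<1$. Let $z$ be standard normal. Shifting $z$ by $-h/\sqrt{\xi'(s)}$ and applying Jensen's inequality gives
\[
\Psi_\gamma(0,h)=\frac1\lambda\ln\e e^{\lambda\Psi_\zeta(s,h+\sqrt{\xi'(s)}z)}\le\e\Psi_\zeta\bigl(s,\sqrt{\xi'(s)}z\bigr)+\frac{h^2}{2|\lambda|\xi'(s)}.
\]
The last expectation is at most $\Psi_\zeta(0,0)$ because $\zeta\ge0$. Hence
\[
\PP(\gamma)\le\PP_0+\frac{h^2}{2|\lambda|\xi'(s)}+\frac{1+|\lambda|}2s\xi'(s).
\]
Choose $s$ so that $|\lambda|\sqrt s\,\xi'(s)=1$. Both error terms vanish as $\lambda\to-\infty$, which proves item 1.

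For a step function $\zeta\in\U_0$, the function $\partial_{xx}\Psi_\zeta$ is continuous up to $s=1$, and the process $D$ in \eqref{ito} is a bounded supermartingale. The total drift of $X$ is at most $\xi'(1)$ in absolute value. So for $|x|\le1$,
\[
\partial_{xx}\Psi_\zeta(0,x)\ge\e\cosh^{-2}\bigl(1+\xi'(1)+|B_{\xi'(1)}|\bigr)=:c>0.
\]
By approximation, this holds for all $\zeta\in\U_0$. Since $\Psi_\zeta(0,\cdot)$ is even and convex, $\Lambda_\zeta(0,a)\ge\Psi_\zeta(0,0)-a^2/(2c)$ for $|a|\le c$. The Lipschitz bound on $\Lambda_\zeta$ in $s$ then gives
\begin{equation}\label{dirac}
\TAP(\delta_a)\ge\PP_0-Ca^2,\qquad|a|\le c.
\end{equation}
Item 2 follows by taking $m=a\one$ in \eqref{lower}.

For the pure $3$-spin model, $\frac89\phi(a\one)+\frac19\phi(-2a\one)=0$. Average the competitors $a\one$ and $-2a\one$ in the definition of $G_N$ with these weights. The disorder cancels, and \eqref{dirac} gives
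\[
\frac{G_N(x)}N\ge\PP_0+\frac23ha-\frac43Ca^2\qquad\text{for all }x\text{ and all }|a|\le c/2.
\]
For small $a$ of the same sign as $h$, the right side exceeds $\PP_0$. The first assertion of Lemma \ref{tap} now gives item 3.
\end{proof}

\end{document}
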